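# A short proof of the Young wall realization for $U_q(C_n^{(1)})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Kang and Lee proved that the reduced proper Young walls of type $C_n^{(1)}$ realize the level-one highest weight crystals. Their proof compares the signatures of walls and paths using three tables of pairs of adjacent columns. We replace the tables by one lemma, valid for all colours: along two given $i$-strings, a column $x$ may stand to the left of a column $y$ exactly when $\min(\varphi_i(x),\varepsilon_i(y))$ reaches a fixed threshold. The theorem follows formally, together with the decomposition of the crystal of all proper walls.

## 1. Introduction

Fix $n\ge2$ and $k\in\{0,\dots,n\}$. Let $\mathcal F=\mathcal F(\Lambda_k)$ be the set of proper Young walls of type $C_n^{(1)}$ built on the ground state wall of weight $\Lambda_k$. Let $\mathcal Y=\mathcal Y(\Lambda_k)$ be the subset of reduced walls. All definitions are recalled in Section 2.

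**Theorem** (Hong–Kang–Lee [HKL, Theorem 5.4]). *The set $\mathcal Y$ is a $U_q(C_n^{(1)})$-subcrystal of $\mathcal F$, and it is isomorphic to the highest weight crystal $B(\Lambda_k)$.*

### Previous work

Young walls were introduced by Kang [K], who treated the other classical affine types. The proof in [HKL] compares walls with the paths of [KMN]. The difficulty is that the two models have different signatures. A path counts every move available in a tensor factor, whereas a wall counts only the moves that keep it proper.

To reconcile them, [HKL] treats the colours $i=0$, $0<i<n$ and $i=n$ separately. It sorts the relevant columns into 5, 13 and 5 classes, and tabulates the signatures of adjacent columns in a reduced wall. The tables have 64 nonblank entries, some with subcases, and their verification is sketched. Kang and Lee [KL] extended the theorem to higher levels, again by comparison with paths. I know of no other proof for these walls.

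Later constructions change the definitions. Fan, Han, Kang and Kim [FHKK] use different walls, whose operators are defined by the tensor product rule. In exceptional types, [FHKS, HJKL] define reduced walls through the energy function. In type $C_n^{(1)}$ there are explicit energy formulas, due to Dousse and Konan [DK] at level one and to Han [H] at all levels. To deduce the theorem from such a formula, one would still have to relate it to properness and compare the two signatures.

### What is new

The new ingredient is the threshold lemma (Lemma 3). Its short proof covers all colours at once and replaces all three tables. It applies to every proper pair of columns, so we never compute how two columns sit in a reduced wall, and we need no energy function.

The only result we quote is the path realization, Theorem P below. It is also the starting point of [HKL], and it says nothing about walls. From [HKL] we take the definitions and the idea of comparing signatures at adjacent columns, but none of its results. Our coordinates are close to the pairs of coloured integers in [DK], and Step 2 in Section 5 parallels the grounded partitions used there.

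## 2. Definitions

Put $N=2n$. All congruences are modulo $N$, and $i$ ranges over $\{0,\dots,n\}$. Sections 2.1 and 2.2 restate the definitions of [HKL] in terms of heights.

### 2.1. Slices

An **$i$-cell** is a closed interval $[c,c+1]$ with $c\in\mathbb Z$ and $c\equiv\pm i$. For fixed $i$, the $i$-cells are pairwise disjoint, because their lower ends have the same parity. Their union is stable under $t\mapsto t+N$ and $t\mapsto 1-t$.

The stacking pattern puts two $0$-blocks of height $\frac12$ in each $0$-cell. For $i\ne0$ it puts one $i$-block in each $i$-cell. This block is *supporting* if $c\equiv i$ and *covering* if $c\equiv-i$.

A **slice** $x=\langle a,b\rangle$ consists of two stacks of blocks, called layers, whose heights satisfy
$$a\le b\le a+N,\qquad\text{and either } a,b\in\mathbb Z \text{ or } a\equiv b\equiv\tfrac12 .$$
The second condition expresses that the number of $0$-blocks is even. We allow negative heights; the remark after Lemma 1 shows that this is harmless.

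Write $x\subseteq y$ for the componentwise order on heights, and put $|x|=a+b$. Adding $\delta$ is the bijection
$$\langle a,b\rangle+\delta=\langle b,a+N\rangle .$$
Thus $x\subseteq x+\delta$ and $|x+\delta|=|x|+N$. We call the slices $x+t\delta$, for $t\in\mathbb Z$, the **shifts** of $x$. Set
$$g_0=\langle\tfrac12,\tfrac12\rangle,\qquad g_i=\langle i,\,N+1-i\rangle\quad(1\le i\le n).$$

For $i\neq0$, an $i$-block can be **split** when one layer has height $\equiv i$ and the other has height $\equiv1-i$. These slices are the shifts of $g_i$. Splitting raises the former layer by $\frac12$ and lowers the latter by $\frac12$. The **split heights** $(x_1,x_2)$ of $x$ are its heights after splitting, if splitting is possible, and its ordinary heights otherwise. So there are two kinds of slices:

- If $a+b\equiv1$, then $x$ is a shift of a unique $g_j$, and $x_1,x_2$ are midpoints of $j$-cells.
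- Otherwise $(x_1,x_2)=(a,b)$ is a pair of integers.

A slice that can be split has $b-a$ odd. Hence $x_1\le x_2\le x_1+N$ holds for every slice. The split heights of $x+\delta$ are $(x_2,x_1+N)$.

The operators $\tilde e_i,\tilde f_i$ on slices are as follows. If $i<n$ and an $(i+1)$-block can be split, both give $0$. Otherwise $\tilde f_i$ depends on which layers can receive an $i$-block next.

- If neither can, the result is $0$.
- If exactly one can, it receives one $i$-block, or two if $i=0$.
- If both can and $i=0$, each receives one block.
- If both can and $i\ne0$, one block is added. When $a\equiv b$, it goes in the only layer for which the result is a slice. Otherwise it goes in the covering position.

The operator $\tilde e_i$ removes top $i$-blocks by the same rules, with "supporting" in place of "covering". These rules are unchanged by shifts, so both operators commute with adding $\delta$.

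### 2.2. Walls

For $s,t\in\frac12\mathbb Z$, define
$$s\lhd t\iff s<t\ \text{ or }\ s=t\notin\mathbb Z .$$
For slices, let $x\lhd y$ mean that $x_1\lhd y_1$ and $x_2\lhd y_2$. This relation is invariant under a common shift of $x$ and $y$. It is also **monotone**: it persists if the split heights of $x$ decrease or those of $y$ increase.

A **Young wall** is a sequence of slices $Y=(\dots,Y^1,Y^0)$, called columns, with $Y^{j+1}\subseteq Y^j$. It is **proper** if, in each layer, the split heights weakly decrease to the left and no integer value is repeated. In other words, $Y^{j+1}\lhd Y^j$ for all $j$.

The ground state wall is $G=(\dots,g_k,g_k)$. The set $\mathcal F$ consists of the proper walls obtained by adding finitely many blocks to $G$. Such a wall is **reduced** if subtracting $\delta$ from a single column never leaves a proper wall.

The **signature rule** applies to a finite word in $+$ and $-$ whose letters are attached to columns. Repeatedly delete adjacent pairs $+-$. As in the matching of brackets, the surviving letters do not depend on the order of deletion. Then $\tilde f_i$ acts in the column of the leftmost surviving $+$, and $\tilde e_i$ acts in the column of the rightmost surviving $-$. If the required letter does not exist, the result is $0$.

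For $Y\in\mathcal F$, each column contributes the word $(-)^s(+)^t$. Here $s$ is the number of times $\tilde e_i$ can be applied to that column while leaving a proper wall, and $t$ is the corresponding number for $\tilde f_i$. The signature rule then defines $\tilde e_iY,\tilde f_iY\in\mathcal F\cup\{0\}$.

On slices, walls and paths alike, $\varepsilon_i$ and $\varphi_i$ count how many times $\tilde e_i$ and $\tilde f_i$ can be applied with nonzero result. Finally,
$$\operatorname{wt}Y=\sum_i\bigl(\varphi_i(Y)-\varepsilon_i(Y)\bigr)\Lambda_i-\tfrac12z(Y)\,\delta ,$$
where $z(Y)$ is the number of $0$-blocks added to $G$. In weights, $\delta$ denotes the null root. We use the usual normalization $\Lambda_i(d)=0$ and $\alpha_i(d)=\delta_{i0}$.

### 2.3. Paths

The level-one perfect crystal $B$ of Kang, Kashiwara and Misra [KKM] consists of the multisets of size $0$ or $2$ in the letters $1,\dots,n,\bar n,\dots,\bar1$. Writing $\mu$ for multiplicity, its operators are as follows.

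- For $0<i<n$, $\tilde f_i$ changes one $i$ to $i+1$ if $\mu(i+1)\ge\mu(\overline{i+1})$. Otherwise it changes one $\overline{i+1}$ to $\bar i$.
- $\tilde f_n$ changes one $n$ to $\bar n$.
- $\tilde f_0$ adds two $1$'s, changes one $\bar1$ to $1$, or deletes two $\bar1$'s, according as $\mu(\bar1)-\mu(1)$ is $\le0$, $=1$ or $=2$.

An operation that is impossible, or that leaves $B$, gives $0$. The operator $\tilde e_i$ reverses $\tilde f_i$.

Identify the letters with $\mathbb Z/N\mathbb Z$ by $\bar i=1-i$. Put $b_0=\emptyset$, and $b_i=\{i,\bar i\}$ for $i\neq 0$. With $c=\pm i$, the rules say that the $i$-arrows of $B$ are exactly
$$
\begin{aligned}
&\{c,u\}\to\{c+1,u\} &&(u\ne\pm i,\ 1\pm i),\\
&\{c,c\}\to\{c,c+1\}\to\{c+1,c+1\} &&(0<i<n),\\
&\{i,-i\}\to b_i\to\{i+1,1-i\}.
\end{aligned}\tag{1}
$$
In particular, $\varepsilon_i(b_k)=\varphi_i(b_k)=\delta_{ik}$.

Let $\mathcal P$ be the set of sequences $p=(\dots,p_1,p_0)$ in $B$ for which there is an $m$ with $p_j=b_k$ for all $j\ge m$. Define $\tilde e_ip$ and $\tilde f_ip$ by applying the signature rule to
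$$(+)^{\varphi_i(p_m)}\ \ (-)^{\varepsilon_i(p_{m-1})}(+)^{\varphi_i(p_{m-1})}\ \cdots\ (-)^{\varepsilon_i(p_0)}(+)^{\varphi_i(p_0)}. \tag{2}$$
This is the tensor product rule, with the cancellations in the constant tail already made.

**Theorem P** ([KMN], applied to the perfect crystal of [KKM]; see also [HK, Chapter 10]). *There is a bijection $\mathcal P\to B(\Lambda_k)$ that commutes with all $\tilde e_i,\tilde f_i$ and sends $(\dots,b_k,b_k)$ to the highest weight element.*

## 3. Two preliminary lemmas

**Lemma 1.** *A sequence of slices $Y$ lies in $\mathcal F$ if and only if $Y^{j+1}\lhd Y^j$ for all $j$ and $Y^j=g_k$ for all large $j$.*

*Proof.* It suffices to show that $x\lhd y$ implies $x\subseteq y$. Suppose first that $x_l<y_l$ for both $l$. Then $\lceil x_l\rceil\le\lfloor y_l\rfloor$. Each unsplit height lies between the floor and ceiling of the corresponding split height, so $x\subseteq y$.

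Otherwise some $x_l=y_l$ is the midpoint of a $j$-cell. Then $x$ and $y$ are both shifts of $g_j$, so $y=x+t\delta$. Since $|x|\le|y|$, we have $t\ge0$, and again $x\subseteq y$. ∎

In particular, every sequence as in Lemma 1 has positive heights. A move that produces a height $\le 0$ never leaves a proper wall, whether or not negative heights are allowed. Thus our convention changes neither $\mathcal F$, nor its operators, nor $\mathcal Y$.

Define $\psi\langle a,b\rangle\in B$ to be $\{a,b\}$ modulo $N$ if $a,b\in\mathbb Z$, and $\emptyset$ otherwise. Then $\psi$ is surjective and $\psi(g_i)=b_i$. Each fibre of $\psi$ consists of the shifts of one slice.

**Lemma 2.** *Fix $i$. Put $i^*=N-i$ if $i\ne0$, and $0^*=0$. The slices having a split height in an $i$-cell form the shifts of the following chains, in which $c\equiv\pm i$:*
$$
\begin{aligned}
\text{(A)}\quad&\langle c,u\rangle\to\langle c+1,u\rangle &&(u\in\mathbb Z\text{ in no $i$-cell},\ c<u<c+N),\\
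\text{(B)}\quad&\langle c,c\rangle\to\langle c,c+1\rangle\to\langle c+1,c+1\rangle &&(0<i<n),\\
\text{(C)}\quad&\langle i,i^*\rangle\to g_i\to\langle i+1,i^*+1\rangle .
\end{aligned}
$$
*The split heights of $g_i$ are $(i+\frac12,i^*+\frac12)$. Those of the other terms are the displayed heights.*

*The operator $\tilde f_i$ follows the arrows and $\tilde e_i$ reverses them, with result $0$ where there is no such arrow. The map $\psi$ commutes with both operators.*

*Proof.* Apart from $g_i$, no displayed slice has $a+b\equiv1$. In (A) this holds because $t\mapsto1-t$ preserves the union of the $i$-cells. In the middle of (B) it holds because $2c\not\equiv0$. For the remaining terms it holds by parity. This gives the split heights, and shows that no displayed slice is a shift of $g_{i+1}$.

The rules of Section 2.1 now give the arrows and their reverses. When both layers are available, the move is determined as follows.

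- In (B), and in (C) for $i=n$, only one choice gives a slice.
- In (C) for $0<i<n$, adding the covering block to the first term gives $g_i$. So does removing the supporting block from the last term.
- In (C) for $i=0$, both layers move by $\frac12$.

To see that the list is complete, let $x$ have a split height in an $i$-cell. If that height is not an integer, then $x$ is a shift of $g_i$. Otherwise $x=\langle a,b\rangle$ with $a+b\not\equiv1$. If only one of $a,b$ lies in an $i$-cell, we are in (A), up to shift. Suppose both do, in cells with lower ends $c$ and $c'$. If $c+c'\equiv0$, then $x$ is an end of a shift of (C). If not, then $c\equiv c'$ and $0<i<n$, so $x$ lies in a shift of (B).

If no split height of $x$ lies in an $i$-cell, then no unsplit height does either, unless $x$ is a shift of $g_{i+1}$. In both cases the operators give $0$.

Finally, applying $\psi$ to (A), (B) and (C) gives exactly the list (1). ∎

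We call these shifted chains **$i$-strings**, and regard every remaining slice as an $i$-string with one element. Along an $i$-string, each split height either increases weakly within one $i$-cell, or is constant and lies in no $i$-cell.

## 4. The threshold lemma

**Lemma 3.** *Let $S$ and $T$ be $i$-strings such that $x\lhd y$ for at least one pair $(x,y)\in S\times T$. Then there is an $r\in\{0,1,2\}$ such that, for all $(x,y)\in S\times T$,*
$$x\lhd y\iff \varphi_i(x)\ge r\ \text{ and }\ \varepsilon_i(y)\ge r .$$

*Proof.* Call layer $l$ *shared* if $x_l$ and $y_l$ lie in the same $i$-cell. This depends only on $S$ and $T$.

The $i$-cells are disjoint, so in an unshared layer the truth of $x_l\lhd y_l$ is the same for all $(x,y)\in S\times T$. By hypothesis, it therefore always holds. In a shared layer, the definition of $\lhd$ gives
$$x_l\lhd y_l\iff x_l\text{ is not the top of the cell and }y_l\text{ is not its bottom.}\tag{3}$$

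If no layer is shared, take $r=0$. If $S=T$ is of type (B), then (3) holds in both layers exactly when $x$ is the first term and $y$ is the last. In that case take $r=2$.

In every other case take $r=1$. By (3), it suffices to prove two claims for each shared layer $l$:

- $x_l$ is at the top of its cell exactly when $x$ is the last term of $S$.
- $y_l$ is at the bottom of its cell exactly when $y$ is the first term of $T$.

By Lemma 2, the first claim can fail only if, after a common shift, $S$ is the displayed chain (B) and $l=2$. Choose a pair with $x\lhd y$. Then $x_1\le y_1\le y_2$, and both $x_1$ and $y_2$ lie in $[c,c+1]$. So both split heights of $y$ lie in that cell, and $T=S$. We have already treated this case.

Likewise, the second claim can fail only if, after a common shift, $T$ is the displayed chain (B) and $l=1$. Then $x_1\le x_2\le y_2$ forces $S=T$ in the same way. ∎

## 5. Proof of the theorem

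Define $\Psi:\mathcal F\to\mathcal P$ by applying $\psi$ to every column, and put $\Psi(0)=0$.

**Step 1. The operators act in the same column of $Y$ and of $\Psi(Y)$.**

Fix $i$ and $Y\in\mathcal F$, and choose $m$ with $Y^j=g_k$ for $j\ge m$. For $j\geq1$, let $r_j$ be the threshold of Lemma 3 for the $i$-strings through $Y^j$ and $Y^{j-1}$. Put $r_0=0$.

By monotonicity, applying $\tilde f_i$ to a column can violate $\lhd$ only with its right neighbour. Applying $\tilde e_i$ can do so only with its left neighbour. By Lemmas 1 and 3, column $j$ therefore contributes
$$(-)^{\varepsilon_i(Y^j)-r_{j+1}}\ (+)^{\varphi_i(Y^j)-r_j}.$$
A column equal to its right neighbour contributes no $+$. A column equal to its left neighbour contributes no $-$. So the columns $j>m$ contribute nothing, and column $m$ contributes no $-$.

By Lemma 2, $\psi$ preserves $\varepsilon_i$ and $\varphi_i$. Hence the word of $Y$ is obtained from the word (2) of $\Psi(Y)$ by deleting $(+)^{r_j}(-)^{r_j}$ at the junction of columns $j$ and $j-1$, for $1\le j\le m$. These deletions are cancellations of the signature rule. The two words thus have the same surviving letters in the same columns.

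Since $\psi$ commutes with $\tilde e_i$ and $\tilde f_i$, so does $\Psi$.

**Step 2. Each fibre of $\Psi$ contains exactly one reduced wall.**

Let $p\in\mathcal P$, with $p_j=b_k$ for $j\ge m$. Put $R^j=g_k$ for $j\ge m$. For $j=m-1,\dots,0$ in turn, let $R^j$ be the lowest slice in $\psi^{-1}(p_j)$ with $R^{j+1}\lhd R^j$. It exists because the split heights of $y+t\delta$ increase weakly with $t$ and tend to $\pm\infty$ as $t\to\pm\infty$.

The same minimality holds for $j\geq m$, since $g_k\lhd g_k+t\delta$ exactly when $t\ge0$. By monotonicity and shift invariance, we have for all $j$
$$R^{j+1}+s\delta\ \lhd\ R^j+t\delta\iff s\le t. \tag{4}$$

The sequences of slices that lie over $p$ and are eventually $g_k$ are the sequences
$$R(p,\lambda)=(R^j+\lambda_j\delta)_{j\ge0},$$
where $\lambda$ is a finitely supported sequence of integers. By (4) and Lemma 1, $R(p,\lambda)\in\mathcal F$ exactly when $\lambda_0\ge\lambda_1\ge\cdots$, that is, when $\lambda$ is a partition.

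Subtracting $\delta$ from column $j$ lowers $\lambda_j$ by one. Every nonempty partition has a removable box, and the empty partition has none. Hence $R(p,\emptyset)$ is the only reduced wall over $p$, and $\Psi:\mathcal Y\to\mathcal P$ is a bijection.

**Step 3. The operators preserve $\mathcal Y\cup\{0\}$.**

Define the volume of a wall by $|Y|=\sum_j(|Y^j|-|g_k|)$. Since
$$|R(p,\lambda)|=|R(p,\emptyset)|+N|\lambda|,$$
a wall is reduced exactly when it has the least volume in its fibre. When their results are nonzero, $\tilde f_i$ raises the volume by $1$ and $\tilde e_i$ lowers it by $1$.

Let $Y$ be reduced, with $\tilde f_iY\ne0$. Let $Z$ be any wall in the fibre of $\tilde f_iY$. By Step 1, $\tilde e_iZ$ is a wall in the fibre of $Y$. Hence
$$|Z|=|\tilde e_iZ|+1\ge|Y|+1=|\tilde f_iY| .$$
So $\tilde f_iY$ is reduced. The same argument, with the two operators exchanged, applies to $\tilde e_iY$.

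**Step 4. Weights.**

Steps 1–3 and Theorem P give a bijection $\mathcal Y\to B(\Lambda_k)$ that commutes with all the operators and sends $G$ to the highest weight element. It preserves $\varepsilon_i$ and $\varphi_i$, and hence the value of the weight on each coroot $h_i$.

On both sides, the value of the weight on $d$ is $0$ at the highest element and drops by $\delta_{i0}$ under $\tilde f_i$. For walls, this holds because $\tilde f_0$ adds two $0$-blocks. Since $B(\Lambda_k)$ is connected, the bijection preserves weights. Thus $\mathcal Y\cong B(\Lambda_k)$.

Finally, the column in which an operator acts depends only on the path, and the operators on slices commute with shifts. Step 3 therefore gives
$$\tilde f_iR(p,\lambda)=R(\tilde f_ip,\lambda),\qquad \tilde e_iR(p,\lambda)=R(\tilde e_ip,\lambda),$$
where $R(0,\lambda)=0$. Each added $\delta$ contains two $0$-blocks, so
$$\mathcal F\;\cong\bigsqcup_{\lambda\text{ a partition}}B(\Lambda_k-|\lambda|\delta).$$
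In particular, $\mathcal F$ is a $U_q(C_n^{(1)})$-crystal, and $\mathcal Y$ is its component indexed by $\lambda=\emptyset$. ∎

For decompositions of the crystal of proper walls in other classical types, see Kang and Kwon [KK].
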